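\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NP}{\mathcal{N}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\capt}{cap}
\DeclareMathOperator{\sgn}{sgn}

\title[Diffuse measures and Schr\"odinger operators]{An elementary characterization of diffuse measures by Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponce and Wilmet proved that the Dirichlet problem for \(-\Delta u + Vu = \mu\) is solvable for every nonnegative \(V \in L^p(\Omega)\) exactly when the measure \(\mu\) is diffuse with respect to the \((\Delta, L^p)\) capacity. We give a short proof based on the weak maximum principle and two elementary bounds for the Newtonian potential. It treats \(p = 1\) and \(p > 1\) together, and requires no approximation of the measure, no singular integrals and no maximal functions. The same argument identifies the measures that are admissible for all nonnegative potentials in the Hardy space \(H^1(\Omega)\).
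\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout the paper, \(\Omega\) is a smooth bounded open subset of \(\R^N\), with \(N \ge 2\), and \(\cM(\Omega)\) is the space of finite signed Borel measures on \(\Omega\). For \(\mu \in \cM(\Omega)\) and a nonnegative \(V \in L^1(\Omega)\), consider
\begin{equation}
\label{eq:problem}
\left\{
\begin{alignedat}{2}
-\Delta u + Vu &= \mu && \quad \text{in \(\Omega\)}, \\
u &= 0 && \quad \text{on \(\partial\Omega\)}.
\end{alignedat}
\right.
\end{equation}
A \emph{solution} is a function \(u \in L^1(\Omega)\) with \(Vu \in L^1(\Omega)\) and
\begin{equation}
\label{eq:weak}
\int_\Omega u \, (-\Delta\zeta + V\zeta) = \int_\Omega \zeta \dif\mu
\quad \text{for every \(\zeta \in C_0^\infty(\overline\Omega)\),}
\end{equation}
where \(C_0^\infty(\overline\Omega)\) consists of the smooth functions on \(\overline\Omega\) that vanish on \(\partial\Omega\).

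If \(V \in L^p(\Omega)\) with \(p > \frac N2\), every measure is allowed, by a theorem of Stampacchia~\cite{Stampacchia}. For smaller \(p\), the obstruction is measured on compact sets \(K \subset \Omega\) by
\[
\capt_{(\Delta,L^p)}(K;\Omega)
= \inf\bigl\{ \norm{\Delta\zeta}_{L^p(\Omega)}^p : \zeta \in C_0^\infty(\overline\Omega),\ \zeta \ge 0,\ \zeta > 1 \text{ on } K \bigr\}.
\]
One calls \(\mu\) \emph{diffuse} with respect to a capacity if \(\mu(K) = 0\) whenever \(K \subset \Omega\) is compact and has capacity zero. Our purpose is to give a simpler proof of the following result, stated by Ponce and Wilmet~\cite[Theorem~1]{PW} in the significant range \(p \le \frac N2\).

\begin{theorem}
\label{thm:main}
For \(1 \le p < \infty\) and \(\mu \in \cM(\Omega)\), the following are equivalent:
\begin{enumerate}[(i)]
\item \(\mu\) is diffuse with respect to the \((\Delta, L^p)\) capacity;
\item problem \eqref{eq:problem} has a solution for every nonnegative \(V \in L^p(\Omega)\).
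\end{enumerate}
\end{theorem}

In \cite{PW}, the implication (i)\(\Rightarrow\)(ii) goes through a strong approximation of diffuse measures, obtained from the Hahn--Banach theorem, and the method of sub- and supersolutions. A more direct idea is to look at the set where the Green potential of \(V\) is infinite. It is due to V\'eron and Yarur~\cite{VY}, for measures on the boundary. For interior measures, Orsina and Ponce~\cite{OP} and Klimsiak~\cite{K1} later characterized solvability for each fixed \(V\) by an exceptional set contained in that one, and bounded its capacity~\cite{OP,K2}. These characterizations rest on a comparison principle for singular potentials and on probabilistic potential theory, respectively. We need only the sufficient condition that they contain. We obtain it directly from one pointwise inequality, \eqref{eq:error} below, applied to the duality solution of Malusa and Orsina~\cite{MO}.

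The implication (ii)\(\Rightarrow\)(i) requires a potential in \(L^p\) adapted to a given set of capacity zero. As in \cite{PW}, which follows \cite{BP,BMP}, we truncate capacitary functions and choose \(V\) so as to dominate the Laplacians of the truncations. The difficulty is the term \(\abs{\nabla w}^2\) produced by the chain rule. For \(p > 1\) there are two standard ways to control it. That of Maz'ya~\cite{Mazya}, used in \cite{PW}, depends on the Calder\'on--Zygmund inequality. That of Hedberg~\cite{Hedberg}, see also \cite[Section~3.3]{AH}, depends on the Hardy--Littlewood maximal theorem. Both tools fail for \(p = 1\), which is then handled separately.

The main simplification here is that neither tool is needed. For the Newtonian potential \(w\) of a function \(f \ge 0\), we show that
\begin{equation}
\label{eq:intro}
\biggl\lVert \frac{\abs{\nabla w}^2}{(1+w)^2} \biggr\rVert_{L^p(\Omega)} \le 2N^2 \norm{f}_{L^p(\Omega)}
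\quad \text{for every \(1 \le p < \infty\),}
\end{equation}
by cutting \(f\) at an arbitrary height. The lower part is estimated by splitting the kernel at a radius, as Hedberg does, and the upper part by the integration by parts that settles \(p = 1\) in \cite{PW}. Joining two endpoint bounds in this way is the classical majorization argument of interpolation theory~\cite{BS}. For related Gagliardo--Nirenberg inequalities, see \cite{FFRS,Castro}.

The proof also applies to \(L\log L\) in place of \(L^p\). Let \(H^1(\Omega)\) be the set of restrictions to \(\Omega\) of functions in the real Hardy space \(H^1(\R^N)\). According to \cite[Theorems~2 and~3]{PW}, diffuseness for the \((\Delta, H^1)\) capacity is sufficient for solvability with all nonnegative \(V \in H^1(\Omega)\), but is not necessary when \(N \ge 3\). We recover the sufficiency and find the exact condition. Both capacities below are defined in Section~\ref{sec:hardy}.

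\begin{theorem}
\label{thm:hardy}
A measure \(\mu \in \cM(\Omega)\) is diffuse with respect to the \((\Delta, L\log L)\) capacity if and only if \eqref{eq:problem} has a solution for every nonnegative \(V \in H^1(\Omega)\). This holds in particular when \(\mu\) is diffuse with respect to the \((\Delta, H^1)\) capacity.
\end{theorem}

Section~\ref{sec:existence} deals with existence for a fixed potential, and Section~\ref{sec:gradient} with estimate~\eqref{eq:intro}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}. Besides measure theory, these sections use only textbook facts from \cite{GT}: the Lax--Milgram theorem, the weak maximum principle, the basic properties of Green and Newtonian potentials, and the smoothness of solutions with smooth data. Section~\ref{sec:hardy}, on Theorem~\ref{thm:hardy}, is not needed for Theorem~\ref{thm:main}.

\section{Existence of solutions for a fixed potential}
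\label{sec:existence}

Let \(G(x,y)\) be the Green function of \(-\Delta\) in \(\Omega\). It is nonnegative, symmetric, and continuous off the diagonal. We write \(G\nu(x) = \int_\Omega G(x,y) \dif\nu(y)\) for measures, and likewise for functions.

\begin{proposition}
\label{prop:existence}
Let \(V \in L^1(\Omega)\) be nonnegative and \(\mu \in \cM(\Omega)\). If \(GV\) is finite \(\abs{\mu}\)-almost everywhere, then \eqref{eq:problem} has a solution.
\end{proposition}

\begin{proof}
For \(k \in \N\), set \(V_k = \min\{V, k\}\). Given \(h \in L^\infty(\Omega)\), let \(S_k h \in W_0^{1,2}(\Omega)\) be the variational solution of \(-\Delta v + V_k v = h\). By the weak maximum principle, \(S_k h\) lies below every nonnegative supersolution in \(W^{1,2}(\Omega)\). Hence \(S_k\) preserves order, and for \(h \ge 0\) we have \(0 \le S_{k+1} h \le S_k h \le S_0 h = Gh\). Since the constant \(1\) is a supersolution for the datum \(V_k\), we also have \(S_k V_k \le 1\). Thus, for every \(h \in L^\infty(\Omega)\),
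\begin{equation}
\label{eq:bounds}
\abs{S_k h} \le G\abs{h},
\qquad \text{and} \qquad
\abs{S_k h} \le 1 \quad \text{if \(\abs{h} \le V_k\).}
\end{equation}
The function \(S_k h\) is bounded with bounded Laplacian, so it is continuous in \(\Omega\), and all these inequalities hold at every point. By monotonicity for \(h^+\) and \(h^-\), the sequence \((S_k h)_{k \in \N}\) has a pointwise limit \(Sh\), which is linear in \(h\).

By \eqref{eq:bounds} and Fubini's theorem, \(\abs{\int_\Omega Sh \dif\mu} \le \int_\Omega \abs{h} \, G\abs{\mu}\). Moreover \(G\abs{\mu} \in L^1(\Omega)\), because \(G1\) is bounded. The Riesz representation theorem in \(L^1(\Omega; G\abs{\mu} \dif x)\) therefore gives a function \(u\), with \(\abs{u} \le G\abs{\mu}\), such that
\begin{equation}
\label{eq:duality}
\int_\Omega u h = \int_\Omega Sh \dif\mu
\quad \text{for every \(h \in L^\infty(\Omega)\).}
\end{equation}
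The choice \(h = V_j \sgn u\) yields \(\int_\Omega V_j \abs{u} \le \abs{\mu}(\Omega)\) for all \(j\), so \(Vu \in L^1(\Omega)\).

Now let \(\zeta \in C_0^\infty(\overline\Omega)\) with \(\abs{\zeta} \le 1\). Since \(\zeta = S_k(-\Delta\zeta + V_k\zeta)\), for \(k \ge j\) we get from \eqref{eq:bounds} that
\begin{equation}
\label{eq:error}
\bigl\lvert \zeta - S_k(-\Delta\zeta + V_j\zeta) \bigr\rvert
= \bigl\lvert S_k\bigl((V_k - V_j)\zeta\bigr) \bigr\rvert
\le \min\{1, G(V - V_j)\}.
\end{equation}
Letting \(k \to \infty\) and using \eqref{eq:duality},
\[
\biggl\lvert \int_\Omega \zeta \dif\mu - \int_\Omega u \, (-\Delta\zeta + V_j\zeta) \biggr\rvert
\le \int_\Omega \min\{1, G(V - V_j)\} \dif\abs{\mu}.
\]
As \(j \to \infty\), dominated convergence gives \(G(V - V_j) \to 0\) at each point where \(GV\) is finite. The right-hand side thus tends to zero, and \eqref{eq:weak} follows.
\end{proof}

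Potentials of \(L^p\) functions are finite outside a set of capacity zero; compare \cite[Section~2.3]{AH}. For the capacity at hand, this comes from Fatou's lemma.

\begin{proposition}
\label{prop:capacity}
Let \(1 \le p < \infty\) and let \(V \in L^p(\Omega)\) be nonnegative. If \(GV = \infty\) on a compact set \(K \subset \Omega\), then \(\capt_{(\Delta,L^p)}(K;\Omega) = 0\).
\end{proposition}

\begin{proof}
We may assume that \(K \ne \emptyset\). Take nonnegative functions \(h_j \in C_c^\infty(\Omega)\) converging to \(V\) in \(L^p(\Omega)\) and almost everywhere. Then \(Gh_j \in C_0^\infty(\overline\Omega)\) is nonnegative; let \(m_j = Gh_j(x_j)\) be its minimum on \(K\). Along a subsequence, \(x_j \to x \in K\), and Fatou's lemma gives \(\liminf m_j \ge GV(x) = \infty\). Using \(2Gh_j/m_j\) in the definition of the capacity,
\[
\capt_{(\Delta,L^p)}(K;\Omega) \le \bigl(2\norm{h_j}_{L^p(\Omega)}/m_j\bigr)^p \longrightarrow 0. \qedhere
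\]
\end{proof}

\section{A gradient estimate for the Newtonian potential}
\label{sec:gradient}

Fix an open ball \(B \supset \overline\Omega\) of diameter \(d\), and let \(\sigma_N\) be the area of the unit sphere. We use the fundamental solution
\[
F(z) = \frac{1}{(N-2)\sigma_N \abs{z}^{N-2}} \quad \text{if \(N \ge 3\),}
\qquad
F(z) = \frac{1}{2\pi} \log\frac{\mathrm{e}\,d}{\abs{z}} \quad \text{if \(N = 2\).}
\]
In both cases,
\begin{equation}
\label{eq:kernel}
\abs{\nabla F(z)} = \frac{1}{\sigma_N \abs{z}^{N-1}} \le \frac{N F(z)}{\abs{z}}
\quad \text{for \(0 < \abs{z} \le d\).}
\end{equation}
For a nonnegative \(f \in L^\infty(\Omega)\), extended by zero, the potential \(\NP f = F * f\) is of class \(C^1\) in \(\R^N\) and nonnegative on \(\overline B\). It satisfies \(\nabla \NP f = \nabla F * f\) and, weakly, \(-\Delta \NP f = f\). Set
\[
Q(f) = \frac{\abs{\nabla \NP f}^2}{(1 + \NP f)^2}.
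\]

\begin{proposition}
\label{prop:gradient}
For every \(1 \le p < \infty\) and every nonnegative \(f \in L^\infty(\Omega)\),
\[
\norm{Q(f)}_{L^p(\Omega)} \le 2N^2 \norm{f}_{L^p(\Omega)}.
\]
\end{proposition}

We begin with the two endpoints.

\begin{lemma}
\label{lem:endpoints}
If \(0 \le f \le t\) in \(\Omega\) for some \(t > 0\), then
\[
Q(f) \le N^2 t \quad \text{in \(\Omega\)}
\qquad \text{and} \qquad
\int_\Omega Q(f) \le \int_\Omega f.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:endpoints}]
Write \(w = \NP f\). For \(x \in \Omega\) and \(r > 0\), split the integral \(\nabla F * f(x)\) into the regions \(\abs{x-y} < r\) and \(\abs{x-y} \ge r\). By \eqref{eq:kernel},
\[
\abs{\nabla w(x)} \le t r + \frac{N w(x)}{r}.
\]
With \(r = t^{-1/2}\) this gives \(\abs{\nabla w} \le N t^{1/2} (1 + w)\), which is the first bound.

Since \(F\) is radially decreasing and \(B\) is convex, the outward normal derivative \(\partial_n w\) is nonpositive on \(\partial B\). Multiplying \(-\Delta w = f\) by \(w/(1+w)\) and integrating over \(B\), we get the second bound:
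\[
\int_B \frac{\abs{\nabla w}^2}{(1+w)^2}
= \int_\Omega \frac{w}{1+w} \, f + \int_{\partial B} \frac{w}{1+w} \, \partial_n w
\le \int_\Omega f. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
Given \(t > 0\), write \(f = f_1 + f_2\) with \(f_1 = \min\{f, t\}\) and \(f_2 = (f - t)^+\). Since \(\NP f \ge \NP f_i \ge 0\) in \(\Omega\), the first bound of the lemma gives
\[
Q(f) \le 2Q(f_1) + 2Q(f_2) \le 2N^2 \bigl(t + Q(f_2)\bigr).
\]
Thus \(g = Q(f)/(2N^2)\) satisfies \((g - t)^+ \le Q(f_2)\), and by the second bound
\begin{equation}
\label{eq:majorization}
\int_\Omega (g - t)^+ \le \int_\Omega (f - t)^+
\quad \text{for every \(t > 0\).}
\end{equation}
For \(s \ge 0\), we have \(s = \lim_{t \to 0} (s-t)^+\) and \(s^p = p(p-1) \int_0^\infty (s-t)^+ \, t^{p-2} \dif t\) when \(p > 1\). Hence \(\int_\Omega g^p \le \int_\Omega f^p\) for every \(p \ge 1\).
\end{proof}

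\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Assume (i), and let \(V \in L^p(\Omega)\) be nonnegative. By Proposition~\ref{prop:capacity}, \(\mu\) vanishes on every compact subset of the Borel set \(E = \{GV = \infty\}\). By inner regularity it vanishes on every Borel subset of \(E\), that is, \(\abs{\mu}(E) = 0\). Proposition~\ref{prop:existence} then provides a solution.

Assume now (ii), and let \(K \subset \Omega\) be a compact set of capacity zero. For each \(n \ge 1\) there is \(\zeta_n \in C_0^\infty(\overline\Omega)\) with \(\zeta_n > n\) on \(K\) and \(\norm{\Delta\zeta_n}_{L^p(\Omega)} < 2^{-n}\). Let \(f_n = (\abs{\Delta\zeta_n}^2 + \varepsilon_n^2)^{1/2}\), with \(\varepsilon_n > 0\) so small that \(\norm{f_n}_{L^p(\Omega)} \le 2^{-n}\). By Proposition~\ref{prop:gradient},
\[
V = 1 + \sum_{n=1}^\infty \bigl(f_n + Q(f_n)\bigr) \in L^p(\Omega).
\]
Let \(u\) solve \eqref{eq:problem} with this potential.

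The function \(w_n = \NP f_n\) is smooth in \(\Omega\), and \(w_n \ge \zeta_n\) by the maximum principle. Hence
\[
z_n = \frac{w_n}{1 + w_n}
\]
takes values in \([0,1]\) and tends to \(1\) uniformly on \(K\). By the chain rule,
\[
\abs{\nabla z_n}^2 \le Q(f_n)
\quad \text{and} \quad
\abs{\Delta z_n} = \frac{f_n}{(1+w_n)^2} + \frac{2\abs{\nabla w_n}^2}{(1+w_n)^3} \le f_n + 2Q(f_n).
\]
Since \(\norm{w_n}_{L^1(\Omega)} \le C\norm{f_n}_{L^1(\Omega)}\), the series of \(w_n\), of \(f_n\) and of \(Q(f_n)\) all converge in \(L^1(\Omega)\). Therefore \(z_n\), \(\nabla z_n\) and \(\Delta z_n\) tend to zero almost everywhere, and each is bounded in absolute value by \(2V\).

Given an open set \(\omega\) with \(K \subset \omega \subset \Omega\), take \(\psi \in C_c^\infty(\omega)\) with \(0 \le \psi \le 1\) and \(\psi = 1\) on \(K\). The test functions \(\varphi_n = \psi z_n\) satisfy \(0 \le \varphi_n \le 1\) and, almost everywhere,
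\begin{equation}
\label{eq:test}
\varphi_n \to 0, \qquad \Delta\varphi_n \to 0, \qquad \abs{\Delta\varphi_n} \le C_\psi V.
\end{equation}
Since \(Vu \in L^1(\Omega)\), dominated convergence gives
\[
\int_\Omega \varphi_n \dif\mu = \int_\Omega u \, (-\Delta\varphi_n + V\varphi_n) \longrightarrow 0.
\]
On the other hand, \(\int_K \varphi_n \dif\mu \to \mu(K)\). It follows that \(\abs{\mu(K)} \le \abs{\mu}(\omega \setminus K)\). Letting \(\omega\) decrease to \(K\), we conclude that \(\mu(K) = 0\). \qed

\section{Proof of Theorem~\ref{thm:hardy}}
\label{sec:hardy}

Let \(L\log L(\Omega)\) be the Orlicz space associated with \(\Phi(s) = s\log(\mathrm{e} + s)\), with norm \(\inf\{\lambda > 0 : \int_\Omega \Phi(\abs{f}/\lambda) \le 1\}\). The \((\Delta, L\log L)\) capacity is defined like the \((\Delta, L^1)\) capacity, using this norm. The \((\Delta, H^1)\) capacity of \(K\) is the infimum of \(\norm{\Delta\varphi}_{H^1(\R^N)}\) over all nonnegative \(\varphi \in C_c^\infty(\R^N)\) with \(\varphi > 1\) on \(K\). We rely on two classical facts; see \cite[Theorem~3]{Stein69} and \cite[Chapter~III]{Stein93}:
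\begin{enumerate}[(a)]
\item if \(f \in H^1(\R^N)\) is nonnegative in \(\Omega\), then \(f \in L\log L(\omega)\) for every open set \(\omega \Subset \Omega\);
\item if \(f \in L\log L(B)\) has integral zero, then its extension by zero belongs to \(H^1(\R^N)\), with \(\norm{f}_{H^1(\R^N)} \le C\norm{f}_{L\log L(B)}\).
\end{enumerate}

Since \(\Phi'' \ge 0\) and \(\Phi(s) = s + \int_0^\infty (s-t)^+ \Phi''(t) \dif t\), inequality \eqref{eq:majorization} gives \(\int_\Omega \Phi(g/\lambda) \le \int_\Omega \Phi(f/\lambda)\) for all \(\lambda > 0\). So Proposition~\ref{prop:gradient} holds for the \(L\log L\) norm. Proposition~\ref{prop:capacity} and Section~\ref{sec:proof} use nothing else about \(L^p(\Omega)\), except that it is a Banach lattice between \(L^\infty(\Omega)\) and \(L^1(\Omega)\) in which nonnegative functions are limits of nonnegative functions in \(C_c^\infty(\Omega)\). As \(\Phi\) is doubling, \(L\log L(\Omega)\) has these properties too. Hence Proposition~\ref{prop:capacity} and Theorem~\ref{thm:main} hold with \(L\log L\) in place of \(L^p\).

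Suppose that \(\mu\) is diffuse for the \((\Delta, L\log L)\) capacity, and let \(V \in H^1(\Omega)\) be nonnegative. Given a compact set \(K \subset \{GV = \infty\}\), take an open set \(\omega\) with \(K \subset \omega \Subset \Omega\). Since \(G(V\chi_{\Omega \setminus \omega})\) is finite on \(K\), we have \(G(V\chi_\omega) = \infty\) on \(K\). By (a) and Proposition~\ref{prop:capacity}, \(K\) has capacity zero. Thus \(\abs{\mu}(\{GV = \infty\}) = 0\), and Proposition~\ref{prop:existence} gives a solution.

Conversely, every \(V \in L\log L(\Omega)\) can be extended by a constant on \(B \setminus \Omega\) so as to have integral zero. By (b), \(V \in H^1(\Omega)\). Solvability for all nonnegative \(V \in H^1(\Omega)\) therefore implies that \(\mu\) is diffuse for the \((\Delta, L\log L)\) capacity.

Finally, let \(K\) have \((\Delta, L\log L)\) capacity zero, and construct \(V \in L\log L(\Omega)\) and \(\varphi_n\) as in Section~\ref{sec:proof}. By \eqref{eq:test} and dominated convergence, \(\Delta\varphi_n \to 0\) in \(L\log L(\Omega)\), and then in \(H^1(\R^N)\) by (b). Since \(2\varphi_n > 1\) on \(K\), the \((\Delta, H^1)\) capacity of \(K\) is zero. This proves the last assertion of the theorem. \qed

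\end{document}
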